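\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\poset{{\mathbb P}}
\def\qq{{\mathbb Q}}
\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\uu{{\mathcal U}}
\def\fam{{\mathcal A}}
\def\bb{{\mathfrak b}}
\def\pp{{\mathfrak p}}
\def\cont{{\mathfrak c}}
\def\addn{{\rm add}({\mathcal N})}
\def\cf{{\rm cf}}
\def\dom{{\rm dom}}
\def\lev{{\rm lev}}
\def\om{\omega}
\def\ka{\kappa}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\sq{\subseteq}
\def\sm{\setminus}
\def\forces{\Vdash}
\def\res{\mathord{\upharpoonright}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}
\let\calA\fam
\let\fam\mathgroup

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\large The $\gamma$-Borel conjecture and Suslin ccc forcing}\footnote{
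Mathematics Subject Classification: 03E35; 03E17
\par Keywords: $\gamma$-set, Suslin ccc forcing, additivity of measure,
Luzin set, Fr\'echet group.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

\begin{quote}
We prove that after any finite support iteration of nontrivial Suslin ccc
forcings whose length has uncountable cofinality, every $\gamma$-set is
countable iff $\bb>\om_1$. Hence the $\gamma$-Borel conjecture is
consistent with Martin's Axiom for Suslin ccc forcing together with
$\addn=\cont$ arbitrarily large. More generally, for any uncountable
regular $\ka<\lambda$ it is consistent that $\addn=\cont=\lambda$ and the
$\gamma$-sets are exactly the sets of size less than $\ka$.
\end{quote}

Let $X$ be a separable metric space. A family of proper open subsets of
$X$ is an $\om$-cover iff each finite subset of $X$ lies inside one of its
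members. It is a $\gamma$-cover iff it is infinite and each point of $X$
is omitted by only finitely many members. Following Gerlits and Nagy
\cite{gn}, call $X$ a $\gamma$-set iff a $\gamma$-cover can be extracted
from each $\om$-cover. Such a space is zero dimensional and has strong
measure zero. The $\gamma$-Borel conjecture says that all $\gamma$-sets
are countable.

The least size of a set of reals which is not a $\gamma$-set is $\pp$, see
Galvin and Miller \cite{gm}. Orenshtein and Tsaban \cite{ot} proved that
if $\pp=\bb$, then there is a $\gamma$-set of size $\pp$. So the
$\gamma$-Borel conjecture requires $\om_1=\pp<\bb$. It is true in Laver's
model of the Borel conjecture \cite{laver}. Miller \cite{miller} showed
that it is also true after $\om_2$ Hechler reals are added with finite
support to a model of CH, although in that model all sets of size $\om_1$
have strong measure zero. Hru\v{s}\'ak and Ramos-Garc\'{\i}a \cite{hrg}
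used another iteration of $\sigma$-centered forcings to make every
separable Fr\'echet group metrizable, which also implies the
$\gamma$-Borel conjecture.

All three models satisfy $\addn=\om_1$, where $\addn$ is the additivity of
Lebesgue measure. Miller's argument depends on this. He takes a Hechler
real $h$ and the cover of $2^\om$ by unions of at most $n$ basic clopen
sets of length $h(n)$, for $n<\om$. A preservation theorem of Baumgartner
and Dordal \cite{bd} then shows that it never contains a $\gamma$-cover of
an uncountable set from an earlier stage. If $\addn>\om_1$, then by the
slalom characterization of $\addn$ (see \cite{bj}) such a family contains
a $\gamma$-cover of each set of size $\om_1$ of which it is an $\om$-cover.

We show that for iterations of Suslin ccc forcing the necessary condition
$\bb>\om_1$ is always sufficient. In particular the $\gamma$-Borel
conjecture holds in the amoeba model, where every set of size $\om_1$ is
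null-additive. Nothing is assumed about the ground model, and $\om_1$ may
be replaced by any uncountable regular cardinal.

A forcing is Suslin iff its conditions form an analytic set of reals and
its order and incompatibility relations are analytic. Cohen, random,
Hechler, and amoeba forcing are Suslin ccc. For $\ka$ uncountable and
regular, define a $\ka$-iteration to be a finite support iteration in
which each iterand is either forced to be Suslin ccc or forced to be ccc
of size less than $\ka$. Iterands are always assumed to be nontrivial,
i.e., to have two incompatible conditions. Countable forcings are Suslin,
so the $\om_1$-iterations are just the finite support iterations of Suslin
ccc forcings.

\begin{theorem}\label{mainthm}
Let $\ka$ be an uncountable regular cardinal. Extend any model of ZFC by a
$\ka$-iteration whose length has uncountable cofinality. If $\bb>\ka$ in
the extension, then there every $\gamma$-set has size less than $\ka$,
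while every set of reals of size $\ka$ has strong measure zero.

In particular, after any finite support iteration of Suslin ccc forcings
whose length has uncountable cofinality, every $\gamma$-set is countable
iff $\bb>\om_1$.
\end{theorem}

\proof
The second assertion follows from the first and the theorem of Orenshtein
and Tsaban. For the first, we show that a $\gamma$-set $X$ is contained in
an intermediate model. At a later limit stage we find a Borel function
which maps $X$ to a centered family inside a Luzin set. The
$\gamma$-property gives this family a pseudo-intersection, and the rest of
the iteration can add one only if $|X|<\ka$.

Write the iteration as $\poset=(\poset_\al,\dot\qq_\al:\al<\de)$. Each
iterand comes with a name $\dot r_\al$ for its code. This is either a real
coding a Suslin ccc forcing or a ccc preorder on a fixed ordinal
$\mu_\al<\ka$. (By the ccc and the regularity of $\ka$, a small iterand
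can be put in this form by duplicating conditions.) A condition is a
finite partial function $p$ such that the empty condition forces
$p(\al)\in\dot\qq_\al$ for each $\al\in\dom(p)$. All these names are taken
to be nice names, so they have size less than $\ka$.

Let $V_\al$ be the model at stage $\al$. We use the following standard
facts without further comment.
\begin{itemize}
\item For $\al\leq\be$, $V_\be$ is an extension of $V_\al$ by a
$\ka$-iteration.
\item If $\cf(\be)>\om$, each real of $V_\be$ occurs at an earlier stage.
If $\cf(\be)\geq\ka$, so does each element of $H(\ka)^{V_\be}$.
\item $V_{\al+\om}$ contains a Cohen real over $V_\al$.
\end{itemize}

By a set model we mean a transitive set satisfying ZFC with replacement
restricted to $\Sigma_n$ formulas, for a fixed large $n$. Each element of
$H(\ka)$ belongs to a set model of size less than $\ka$. We need the
theorem of Judah and Shelah \cite{js} that ``$r$ codes a Suslin ccc
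forcing'' is a $\Pi^1_2$ statement; see also Kellner
\cite[\S2]{kellner}. Hence, when true, it is true in each set model
containing $r$. Subsets of $\om$ are identified with elements of $2^\om$.

The first two lemmas adapt the method by which Judah and Shelah \cite{js}
showed that Martin's Axiom for Suslin ccc forcing does not imply
${\mathfrak t}>\om_1$.

\begin{lemma}\label{define}
Let $\poset$ be any $\ka$-iteration, $p\in\poset$, and $\dot S$ a name for
a coanalytic subset of $2^\om$. Put
$$D=\{y\in 2^\om: p\forces y\in\dot S\}.$$
There are $z\in H(\ka)$ and a formula $\varphi$ such that for every set
model $K$ containing $z$ and every $y\in 2^\om\cap K$,
$$y\in D \mbox{ iff } K\models\varphi(y,z).$$
Consequently, if $N$ is a set model containing $z$ and $y$ is Cohen over
$N$, then $y$ has an initial segment $s$ such that $D$ contains either all
or none of the Cohen reals over $N$ extending $s$. The same holds with
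$\zz^\om$ in place of $2^\om$.
\end{lemma}

\proof
Take an elementary submodel $M$ of a large rank initial segment of the
universe, containing the iteration, $p$, and a nice name for the code of
$\dot S$, with $|M|<\ka$ and $M\cap\ka\in\ka$. Elements of $M$ of size
less than $\ka$ are subsets of $M$. Let $\pi:\bar M\to M$ be the inverse
of the transitive collapse. Write $(\bar\poset_\xi:\xi\leq\bar\de)$,
$(\bar r_\xi:\xi<\bar\de)$, $\bar p$, and $\bar S$ for the collapsed
objects, and let $z$ list them together with $\bar M$.

Let $K$ be a set model containing $z$. Inside $K$ define recursively a
finite support iteration $(\rr_\xi:\xi\leq\bar\de)$ and maps
$j:\bar\poset_\xi\to\rr_\xi$. The iterand at $\xi$ is of the same kind as
the one in $\bar\poset$ and has the code $j(\bar r_\xi)$, and
$$j(q)(\eta)=j(q(\eta)) \mbox{ for } \eta\in\dom(q).$$
Here a map on conditions acts on names by substitution. In $V$ define
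$i:\rr_\xi\to\poset_{\pi(\xi)}$ by
$$\dom(i(q))=\pi[\dom(q)] \mbox{ and } i(q)(\pi(\eta))=i(q(\eta)).$$

\medskip\noindent
{\bf Claim.} For each $\xi\leq\bar\de$ these definitions make sense, $i$
preserves order, and $i\circ j=\pi$ on $\bar\poset_\xi$. If $G$ is
$\poset_{\pi(\xi)}$-generic over $V$, then $H=i^{-1}[G]$ is
$\rr_\xi$-generic over $K$.

\proof
We use induction on $\xi$. The last assertion implies that $i$ preserves
incompatibility and sends predense sets in $K$ to predense sets. Also
$\tau[H]=i(\tau)[G]$ for each name $\tau\in K$. Every $q\in\rr_\xi$ belongs
to such an $H$, since we may choose $G$ to contain $i(q)$. So whatever is
true in all these $K[H]$ is forced in $K$.

Assume the Claim at $\xi$. Since the names involved are subsets of $M$,
$$i(j(\bar r_\xi))=\dot r_{\pi(\xi)} \mbox{ and }
i(j(q(\xi)))=\pi(q)(\pi(\xi))$$
for $q\in\bar\poset_{\xi+1}$ with $\xi\in\dom(q)$. Thus $K[H]$ and $V[G]$
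use the same code for the next iterand. If it is a preorder on an ordinal,
the two iterands are equal, and a filter generic over $V[G]$ is generic
over $K[H]$.

Otherwise, by the theorem of Judah and Shelah, the code defines a Suslin
ccc forcing $\qq$ in $K[H]$ as well. Being a condition, the order, and
incompatibility are absolute between $K[H]$ and $V[G]$. A maximal
antichain of $\qq$ in $K[H]$ is countable there, so its predensity is a
$\Pi^1_1$ statement and remains true in $V[G]$. Hence a $\qq$-generic
filter over $V[G]$ restricts to a $\qq$-generic filter over $K[H]$. In
either case $j(q(\xi))$ is forced in $K$ to be a condition, $i$ sends
names for conditions to names for conditions, and the Claim holds at
$\xi+1$.

Let $\xi$ be a limit. Since supports are finite, only genericity needs
proof. Let $A\in K$ be dense in $\rr_\xi$ and let $q\in\poset_{\pi(\xi)}$.
Choose $\eta<\xi$ with
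$$\dom(q)\cap\sup\pi[\xi]\sq\pi(\eta).$$
The set $\{a\res\eta:a\in A\}$ is dense in $\rr_\eta$. So for some
$a\in A$ the condition $i(a\res\eta)$ is compatible with $q\res\pi(\eta)$.
From $\pi(\eta)$ on, the domains of $i(a)$ and $q$ are disjoint. Hence
$i(a)$ is compatible with $q$, and $i[A]$ is predense.
\qed

Let $\varphi(y,z)$ say that $j(\bar p)$ forces $y\in j(\bar S)$ in
$\rr_{\bar\de}$. If this holds in $K$, then by the Claim and $\Pi^1_1$
absoluteness $p\forces y\in\dot S$. If it fails, some $q\leq j(\bar p)$
forces $y\notin j(\bar S)$ in $K$, and then $i(q)\leq p$ forces
$y\notin\dot S$. For the statement about Cohen reals take $K=N[y]$ and let
$s\sq y$ decide $\varphi$ over $N$.
\qed

Define $S\sq[\om]^\om$ to be thin iff it is analytic and has no
uncountable almost disjoint subfamily. For example, if $a\sq\om$ is
infinite, then
$$\langle a\rangle=\{A\sq\om:a\sq A\}$$
is thin.

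\begin{lemma}\label{thin}
Suppose $\al\leq\be\leq\de$ and $S$ is thin in $V_\be$. Then there is a
set model $N\in V_\al$ of size less than $\ka$ such that no element of
$S\cap V_\al$ is Cohen over $N$.
\end{lemma}

\proof
Work in $V_\al$. Take a name $\dot S$ for $S$ which is forced to be thin,
and let $E$ be the set of $y$ such that some condition forces
$y\in\dot S$. Given uncountably many conditions in a ccc forcing, some
condition forces that uncountably many of them are in the generic filter.
So $E$ has no uncountable almost disjoint subfamily.

Apply Lemma \ref{define} to the empty condition and the complement of
$\dot S$, and let $N$ be a set model of size less than $\ka$ containing
$z$. Suppose $y\in E$ is Cohen over $N$. Then for some $s$, all Cohen
reals over $N$ which extend $s$ are in $E$.

Consider the following countable forcing. A condition is a sequence
$(s_\tau:\tau\in 2^k)$ of binary strings of a common length $n$. It is
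extended by $(t_\rho:\rho\in 2^l)$ iff $l\geq k$, each $t_\rho$ extends
$s_{\rho\res k}$, and
$$u\geq n \mbox{ and } t_\rho(u)=t_{\rho'}(u)=1 \mbox{ imply }
\rho\res k=\rho'\res k.$$
It is equivalent to Cohen forcing, so $N[y]$ contains a filter generic for
it over $N$. For each $r\in 2^\om$ let $y_r$ be the union of the strings
$s_{r\res k}$ from conditions in this filter. The sets $y_r$ are pairwise
almost disjoint. Given a dense open subset of $2^{<\om}$, we can extend
the strings of a condition into it one at a time, padding the others with
zeros. So every $y_r$ is Cohen over $N$. Changing each $y_r$ to begin with
$s$ gives an uncountable almost disjoint subfamily of $E$, a contradiction.
\qed

From now on assume that $\cf(\de)>\om$ and that $\bb>\ka$ in $V_\de$. We
work in $V_\de$ unless we say otherwise.

\begin{lemma}\label{dominate}
We have $\cf(\de)>\ka$, and for every $\al<\de$ some $V_\be$ with
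$\be<\de$ contains a real which dominates $\om^\om\cap V_\al$.
\end{lemma}

\proof
Cohen reals over cofinally many $V_\al$ form an unbounded family, so
$\cf(\de)\geq\bb>\ka$.

Fix $\al$. In $V_{\al+\ka}$ choose $c_\xi\in\zz^\om$ Cohen over
$V_{\al+\xi}$ for $\xi<\ka$. Some $d\in V_\de$ dominates every $|c_\xi|$.
Let $p$ be a condition in the generic filter for the rest of the iteration
which forces this. In $V_{\al+\ka}$ apply Lemma \ref{define} to
$$D=\{f\in\zz^\om:p\forces |f|\leq^*\dot d\},$$
and take a set model $N$ of size less than $\ka$ containing $z$. Choose
$\xi<\ka$ with $N\in V_{\al+\xi}$. The set $D$ contains $c_\xi$ and is
closed under finite changes, so it contains every Cohen real over $N$ in
$V_{\al+\ka}$. If $f\in\om^\om\cap V_\al$, then $f-c_\xi$ is such a real.
Hence $f\leq^* 2d$.
\qed

Every set of reals of size $\ka$ is now contained in some $V_\al$ with
$\al<\de$. Given a sequence of positive reals, we may assume that it is in
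$V_\al$ too. A Cohen real over $V_\al$ then selects rational intervals
with lengths below these bounds which cover all reals of $V_\al$. So sets
of size $\ka$ have strong measure zero.

Since $\gamma$-sets are zero dimensional, we may take them to be subsets
of $2^\om$. We use only the following property of a $\gamma$-set $X$.

\begin{quote}
$(*)$ If $(U_n:n<\om)$ are clopen and each finite subset of $X$ is
contained in $U_n$ for infinitely many $n$, then there are infinite sets
$a_m\sq\om$ with
$$X\sq\bigcup_{m<\om}\;\bigcap_{n\in a_m}U_n.$$
\end{quote}

This is clear if $X\sq U_n$ for infinitely many $n$. Otherwise discard
those $n$. The remaining sets give an $\om$-cover of $X$. Let $a$ be the
set of indices of a $\gamma$-subcover, listed without repetition, and put
$a_m=a\sm m$.

For a tree $T\sq 2^{<\om}$ let $[T]$ be its set of branches and let
$$\lev(T)=\{|t|:t0,t1\in T\}.$$
The idea of measuring a set of reals by the splitting levels of trees
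covering it comes from Raisonnier \cite{rais}; see also Dialiatsis and
Khomskii \cite{dk}.

\begin{lemma}\label{bounded}
If $X$ satisfies $(*)$, then $X\sq V_\al$ for some $\al<\de$.
\end{lemma}

\proof
We first cover $X$ by trees whose splitting levels lie inside Cohen reals.

\medskip\noindent
{\bf Claim.} For every $\eta<\de$ there are trees $T_m$ and sets
$A_m\sq\om$, for $m<\om$, such that $X\sq\bigcup_m[T_m]$,
$\lev(T_m)\sq A_m$, and each $A_m$ is Cohen over $V_\eta$.

\proof
Let $c\in V_{\eta+\om}$ be a Cohen subset of $\om$ over $V_\eta$. A real
dominating $V_{\eta+\om}$ gives a partition of $\om$ into consecutive
intervals $I_n$ such that, for each interval partition in $V_{\eta+\om}$,
all but finitely many $I_n$ contain one of its intervals.

Let $\uu_n$ be the finite family of all sets
$$\{x\in 2^\om: x\res(\max I_n+1)\in F\},$$
where $F$ is a set of strings of length $\max I_n+1$ with distinct
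restrictions to $\min I_n$. Any finite set is contained in a member of
$\uu_n$ for all large $n$. List the members of $\uu_0,\uu_1,\ldots$ in
turn and apply $(*)$. We get $X=\bigcup_mX_m$, where each $X_m$ is
contained in a member of $\uu_n$ for infinitely many $n$. Let $T_m$ be the
tree of initial segments of elements of $X_m$. Then $\lev(T_m)$ misses
$I_n$ for these $n$. So
$$A_m=c\cup\lev(T_m)$$
agrees with $c$ on infinitely many $I_n$.

Let $O$ be a dense open set coded in $V_\eta$. There are $w\in 2^\om$ and
an interval partition $(J_k:k<\om)$ in $V_\eta$ such that any real which
agrees with $w$ on some $J_k$ is in $O$. The real $c$ agrees with $w$ on
infinitely many $J_k$, and all but finitely many $I_n$ contain one of
these $J_k$. Hence $A_m\in O$.
\qed

Choose an increasing sequence $(\al_\xi:\xi<\ka)$ so that the objects
given by the Claim for $\eta=\al_\xi$ lie in $V_{\al_{\xi+1}}$. Its
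supremum $\al$ is less than $\de$ and has cofinality $\ka$. Suppose for
contradiction that $x\in X\sm V_\al$. Let $\calA$ be the family of all
$A\sq\om$ in $V_\al$ for which there is a tree $T\in V_\al$ with
$x\in[T]$ and $\lev(T)\sq A$.

\medskip\noindent
{\bf Claim.} $\calA$ is covered by fewer than $\ka$ sets, each of which is
thin in some $V_\eta$ with $\al\leq\eta<\de$.

\proof
Let $\be>\al$ be least with $x\in V_\be$. Note that a tree in $V_\eta$
with only finitely many splitting levels has all of its branches in
$V_\eta$.

Suppose $\be$ is a limit. Then it is the supremum of an increasing
sequence $(\eta_n:n<\om)$ of ordinals above $\al$. Fix a
$\poset_\be$-name $\dot x$ for $x$. In $V_{\eta_n}$ let $T^n$ be the tree
of all $t$ such that some condition of the iteration from $\eta_n$ to
$\be$ forces $t\sq\dot x$. Since $x\in[T^n]\sm V_{\eta_n}$, the set
$\lev(T^n)$ is infinite. If $T\in V_\al$ and $x\in[T]$, this is forced by
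a condition of the generic filter whose support lies below some $\eta_n$.
Then $T^n\sq T$. So the sets $\langle\lev(T^n)\rangle$ cover $\calA$.

Suppose $\be=\eta+1$, and work in $V_\eta$. Fix a $\qq_\eta$-name $\dot x$
for $x$ and a condition $q_0$ of the generic filter forcing
$\dot x\notin V_\eta$. For $q\leq q_0$ let
$$T^q=\{t:\mbox{some extension of $q$ forces } t\sq\dot x\}.$$
Each $\lev(T^q)$ is infinite. If $T\in V_\al$ and $x\in[T]$, then
$T^q\sq T$ for some $q\leq q_0$. So $\calA$ is contained in
$$S=\bigcup_{q\leq q_0}\langle\lev(T^q)\rangle.$$
If $|\qq_\eta|<\ka$, we are done.

If $\qq_\eta$ is Suslin ccc, we show that $S$ itself is thin. For each $t$
fix a countable antichain which is maximal among the conditions forcing
$t\sq\dot x$. Then $t\notin T^q$ iff $q$ is incompatible with all of its
members, which is an analytic statement. Now $\lev(T^q)\sq A$ says that
$t0\notin T^q$ or $t1\notin T^q$ whenever $|t|\notin A$. Hence $S$ is
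analytic. If $q,q'\leq q_0$ have a common extension $r$, then
$\lev(T^q)\cap\lev(T^{q'})$ contains the infinite set $\lev(T^r)$. So
almost disjoint members of $S$ have incompatible witnesses, and by the ccc
$S$ is thin.
\qed

Apply Lemma \ref{thin} to each of these thin sets. We get fewer than $\ka$
set models in $V_\al$, each of size less than $\ka$, such that no member
of $\calA$ is Cohen over all of them. Since $\ka$ is regular, they all
belong to a single $V_{\al_\xi}$. Among the trees chosen for $\al_\xi$
take $T_m$ with $x\in[T_m]$. Then $A_m\in\calA$ is Cohen over
$V_{\al_\xi}$, a contradiction. This proves the Lemma.
\qed

The next lemma lets us apply $(*)$ to Borel sets. It is the usual
diagonal argument for sets of size less than $\bb$.

\begin{lemma}\label{clopen}
Let $\al<\de$ and let $(B_n:n<\om)$ be Borel subsets of $2^\om$. There are
clopen sets $U_n$ such that for every $x\in 2^\om\cap V_\al$ and all but
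finitely many $n$,
$$x\in B_n \mbox{ iff } x\in U_n.$$
\end{lemma}

\proof
Call a set good iff on $2^\om\cap V_\al$ it is the pointwise limit of a
sequence of clopen sets. Suppose first that each $B_n$ is good, as
witnessed by $(C_{n,k}:k<\om)$. The double sequence lies in some $V_\be$
with $\al\leq\be<\de$. For $x\in 2^\om\cap V_\al$ let $f_x(n)$ be the
least $k$ from which the truth value of $x\in C_{n,k}$ is constant. Then
$f_x\in V_\be$. If $d$ dominates $V_\be$, the sets $U_n=C_{n,d(n)}$ are as
required.

It follows that a pointwise limit of good sets is good. Clopen sets are
good, and hence so are all Borel sets.
\qed

Say that $B$ splits $Y$ iff both $Y\cap B$ and $Y\sm B$ are uncountable.

\begin{lemma}\label{splitting}
For every $\al<\de$ there is a Borel set which splits every uncountable
$Y\sq 2^\om$ with $Y\in V_\al$.
\end{lemma}

\proof
Choose the following four objects in order. Each is taken over an
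intermediate model which contains $V_\al$ and the earlier objects:
\begin{enumerate}
\item an increasing dominating real $d$,
\item a Cohen generic $(\sigma_n:n<\om)\in\prod_n 2^{d(n)}$,
\item a dominating real $d'$, and
\item a Cohen set $c\sq\om$.
\end{enumerate}
Define
$$e_x(k)=\min\{n\geq k:\sigma_n\sq x\},\qquad
m(x)=\min\{m:\forall k\geq m\;\; e_x(k)\leq d'(k)\}.$$
Then $m$ is a partial Borel function with Borel domain. By (2) and (3) it
is defined at every $x\in 2^\om\cap V_\al$. Let $B=\{x:m(x)\in c\}$.

Let $Y\in V_\al$ be uncountable. In $V_\al$ take a nonatomic probability
measure $\nu$ on the closure of $Y$, and $f\in\om^\om$ such that
$\nu([\sigma])\leq 2^{-n}$ whenever $|\sigma|\geq f(n)$. Here $[\sigma]$
is the set of reals extending $\sigma$. Since $f\leq^*d$, for all large
$k$ we have
$$\sum_{n\geq k}\nu([\sigma_n])<1.$$
For such $k$ no finite union of sets $[\sigma_n]$ with $n\geq k$ covers
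$Y$, since it would also cover the closure of $Y$. So some $x\in Y$ has
$e_x(k)>d'(k)$, and hence $m(x)>k$. Thus $m[Y]$ is infinite. It belongs to
the model over which $c$ is Cohen, so $Y$ meets both $B$ and its
complement.

By the ccc, a countable subset of $Y$ is contained in a countable set
$Z\in V_\al$. Applying the above to $Y\sm Z$ shows that neither $Y\cap B$
nor $Y\sm B$ is countable.
\qed

Brendle, Judah, and Shelah \cite{bjs} showed that a Hechler real adds a
Luzin set of size continuum. We have no control over the iterands, so we
produce a Luzin set at a limit stage instead.

\begin{lemma}\label{luzin}
For every $\al<\de$ there are $\be$ with $\al<\be<\de$ and a sequence of
Borel sets $(B_n:n<\om)$ coded in $V_\be$ with the following properties,
where $g(x)=\{n:x\in B_n\}$.
\begin{enumerate}
\item Each finite subset of $2^\om\cap V_\al$ is contained in $B_n$ for
infinitely many $n$.
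\item If $E$ is a closed nowhere dense set coded in $V_\be$, then
$g(x)\in E$ for only countably many $x\in 2^\om\cap V_\al$.
\end{enumerate}
\end{lemma}

\proof
Increasing $\al$ if necessary, we may assume that over $V_\al$ the empty
condition of the remaining iteration forces $\bb>\ka$. Regard $V_\al$ as
the ground model. By Lemma \ref{splitting} and the ccc we can choose there
ordinals below $\de$,
$$\al_0=\al,\qquad \al_n\leq\al_n',\qquad \al_{n+1}=\al_n'+\om,$$
and names for Borel sets $B_n'$ coded in $V_{\al_n'}$, such that $B_n'$ is
forced to split every uncountable subset of $2^\om$ in $V_{\al_n}$. Let
$\be=\sup_n\al_n$.

List the clopen sets as $(C_k:k<\om)$. For each $\xi$ fix a name for some
$q_\xi\in\qq_\xi$ which is incompatible with another condition. Let $k_n$
be the least $k$ such that $q_{\al_n'+k}$ is in the generic filter at its
stage. By density $k_n$ exists, and any condition with support below
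$\al_n'$ can be extended to give $k_n$ any prescribed value. Put
$$B_n=B_n'\bigtriangleup C_{k_n}.$$
This set is coded in $V_{\al_{n+1}}$, and the whole sequence is coded in
$V_\be$. Also $B_n$ splits every uncountable $Y\in V_{\al_n}$, because
$B_n'$ splits whichever of $Y\cap C_{k_n}$ and $Y\sm C_{k_n}$ is
uncountable.

For (1), fix a finite $F\sq 2^\om\cap V_\al$ and a condition with support
below $\be$. For all large $n$ its support is below $\al_n$. Extend it
below $\al_n'$ to decide $F\cap B_n'$. Choose $k$ with
$F\cap C_k=F\sm B_n'$, and extend again to force $k_n=k$. The resulting
condition forces $F\sq B_n$.

For (2), suppose that $\{x\in 2^\om\cap V_\al:g(x)\in E\}$ is uncountable,
and fix a name $\dot E$. For each $x$ in this set, $g(x)\in\dot E$ is
forced by a condition of the generic filter with support below some
$\al_n$. So for some $n$ the set has an uncountable subset
$Y\in V_{\al_n}$. Since $B_0,\ldots,B_{n-1}$ are coded in $V_{\al_n}$, we
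may assume that $g(x)\res n$ has a constant value $s$ on $Y$.

By induction on $l\geq n$, for every $t\in 2^l$ extending $s$ the set
$$Y_t=\{x\in Y: g(x)\res l=t\}$$
is uncountable and belongs to $V_{\al_l}$. Indeed, $B_l$ splits $Y_t$ and
is coded in $V_{\al_{l+1}}$. Thus $g[Y]$ is dense in $[s]$. So
$[s]\sq E$, a contradiction.
\qed

Now let $X\sq 2^\om$ be a $\gamma$-set in $V_\de$. By Lemma \ref{bounded}
there is $\al<\de$ with $X\sq V_\al$. Take $\be$, $(B_n:n<\om)$, and $g$
from Lemma \ref{luzin}, and then $(U_n:n<\om)$ from Lemma \ref{clopen}.
Each finite subset of $X$ is contained in $U_n$ for infinitely many $n$.
By $(*)$ there are infinite sets $a_m$ such that every $x\in X$ satisfies
$a_m\sq^*g(x)$ for some $m$. Therefore
$$g[X]\sq V_\be\cap\bigcup_{m,k<\om}\langle a_m\sm k\rangle.$$
Each $\langle a_m\sm k\rangle$ is thin in $V_\de$. By Lemma \ref{thin},
its intersection with $V_\be$ is covered by fewer than $\ka$ closed
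nowhere dense sets coded in $V_\be$. By Lemma \ref{luzin}(2), each of
these contains $g(x)$ for only countably many $x\in X$. Since $\ka$ is
regular and uncountable, $|X|<\ka$. This completes the proof of Theorem
\ref{mainthm}.
\qed

Remark. If $X$ is a set of reals and $C_p(X)$ has the Pytkeev property,
then $X$ is zero dimensional and each clopen $\om$-cover of $X$ has
countably many infinite subfamilies whose intersections cover $X$; see
Simon and Tsaban \cite{st}. This gives $(*)$, so the bound in Theorem
\ref{mainthm} holds for these sets too.

\bigskip

Suppose that the $\gamma$-sets of reals are exactly the sets of size less
than $\ka$. Then $\ka=\pp$, so $\ka$ is uncountable and regular, and
$\ka<\bb$ by the theorem of Orenshtein and Tsaban. Applied to a model of
GCH, the next theorem shows that there is no other restriction on $\ka$
and the regular cardinal $\bb$.

\begin{theorem}\label{range}
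Suppose $\ka<\lambda$ are uncountable regular cardinals and
$\lambda^{<\ka}=\lambda$. Then there is a ccc extension in which
\begin{enumerate}
\item Martin's Axiom holds for Suslin ccc forcings, and
$\addn=\bb=\cont=\lambda$,
\item Martin's Axiom holds for all ccc forcings and fewer than $\ka$ dense
sets, and $\pp=\ka$, and
\item a set of reals is a $\gamma$-set iff it has size less than $\ka$.
\end{enumerate}
\end{theorem}

\proof
Use a $\ka$-iteration of length $\lambda$. As $\lambda^{<\ka}=\lambda$, we
can arrange that each nice name for a real, and each nice name for a
relation on an infinite ordinal below $\ka$, is considered at cofinally
many stages. If it gives a nontrivial Suslin ccc forcing, or a nontrivial
ccc preorder respectively, force with that. Otherwise use Cohen forcing.
In the extension $\cont=\lambda$.

A maximal antichain in a Suslin ccc forcing is coded by a real. So given
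fewer than $\lambda$ of them, some intermediate model contains each of
them and the code of the forcing. A filter added at a later stage meets
them all. Applying this to amoeba forcing gives $\addn=\lambda$, and (1)
follows. The same argument applies to ccc forcings of size less than
$\ka$, and these suffice for Martin's Axiom for fewer than $\ka$ dense
sets. Hence $\pp\geq\ka$. Sets of size less than $\pp$ are $\gamma$-sets,
while by Theorem \ref{mainthm} all $\gamma$-sets have size less than
$\ka$. This gives (3) and $\pp=\ka$.
\qed

Remark. Take $\ka=\om_1$ in Theorem \ref{range}, and let $X$ be an
uncountable set of reals of size less than $\cont$. Then $X$ is not a
$\gamma$-set, but it is null-additive since $|X|<\addn$. It is also a
relative $\gamma$-set, in the sense of Miller \cite{rel}, in every analytic
$Y\supseteq X$. To see this let $(U_n:n<\om)$ be an $\om$-cover of $Y$.
The sets $\{n:y\in U_n\}$ for $y\in Y$, together with the cofinite sets,
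generate a proper analytic filter. The Mathias forcing of this filter is
Suslin ccc. So by (1) there is an infinite $a$ such that each $x\in X$ is
in $U_n$ for all but finitely many $n\in a$. Thus no cover of an analytic
superset can witness that $X$ is not a $\gamma$-set.

\bigskip

A space is Fr\'echet iff each point in the closure of a set is the limit
of a sequence from that set. If $X$ is an uncountable $\gamma$-set, then
$C_p(X)$ is a separable Fr\'echet group which is not metrizable \cite{gn}.
In view of \cite{hrg}, one would like to strengthen the case $\ka=\om_1$
of Theorem \ref{mainthm} to say that all separable Fr\'echet groups are
metrizable. This is false in every one of these models, including the
Hechler model. We use the standard group associated with a filter on
$\om$; see Brendle and Hru\v{s}\'ak \cite{bh}.

\begin{prop}\label{group}
After any finite support iteration of Suslin ccc forcings of length at
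least $\om_1$, there is a countable Fr\'echet group which is not
metrizable.
\end{prop}

\proof
In $V_{\om_1}$ we construct $C_\xi\sq F_\xi\sq\om$ for $\xi<\om_1$, with
$F_\xi\sm C_\xi$ infinite, so that modulo finite sets the $C_\xi$ increase
and the $F_\xi$ decrease. Start with $C_0=\emptyset$ and $F_0=\om$.

At a limit $\xi$ choose $Z$ and an infinite $R$ such that
$C_\eta\sq^*Z\sq^*F_\eta$ and $R\sq^*F_\eta\sm C_\eta$ for all $\eta<\xi$.
Put $C_\xi=Z\sm R$ and $F_\xi=Z\cup R$.

Given $C_\xi$ and $F_\xi$, take a countable $\xi'\geq\xi$ such that both
are in $V_{\xi'}$. Let $c:F_\xi\sm C_\xi\to 3$ be Cohen over $V_{\xi'}$
and put
$$C_{\xi+1}=C_\xi\cup c^{-1}\{0\},\qquad
F_{\xi+1}=C_\xi\cup c^{-1}\{0,1\}.$$
Each of these is Cohen over $V_{\xi'}$ in the space
$\{Z:C_\xi\sq Z\sq F_\xi\}$.

In the final model give the group $([\om]^{<\om},\bigtriangleup)$ the
Hausdorff topology in which the subgroups $[F_\xi\sm n]^{<\om}$ are a base
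at $\emptyset$. Every $F_\xi\sm F_{\xi+1}$ is infinite, so there is no
countable base at $\emptyset$.

Work in $V_{\om_1}$, and suppose that a condition $p$ of the remaining
iteration forces $\emptyset$ to be in the closure of
$\dot E\sq[\om]^{<\om}$. Let
$$D=\{Z\sq\om: p\forces\forall n\;\exists e\in\dot E\;\; e\sq Z\sm n\}.$$
This set is closed under finite changes and contains every $F_\xi$. Take
$z$ and $\varphi$ from Lemma \ref{define}, and choose $\xi<\om_1$ with
$z\in V_\xi$. Let $N\in V_{\xi'}$ be a countable set model containing $z$,
$C_\xi$, and $F_\xi$. Since $N[F_{\xi+1}]\models\varphi(F_{\xi+1},z)$,
some Cohen condition for the space $\{Z:C_\xi\sq Z\sq F_\xi\}$ forces
$\varphi$ over $N$. A finite modification of $C_{\xi+1}$ extends this
condition and is generic over $N$. Hence $C_{\xi+1}\in D$.

So $p$ forces that there are $e_n\in\dot E$ with $e_n\sq C_{\xi+1}\sm n$.
Since $C_{\xi+1}\sq^*F_\eta$ for all $\eta<\om_1$, this sequence converges
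to $\emptyset$. By translation, the group is Fr\'echet.
\qed

Thus Suslin ccc iterations cannot give a positive answer to the following
question, which we leave open.

\begin{question}
Is it consistent that $\addn>\om_1$ and every separable Fr\'echet group is
metrizable?
\end{question}

\end{document}
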